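\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\caln}{\mathcal{N}}

\begin{document}

\title{\Large\bf A Short Proof of the Existence Criterion for Pullback
Attractors of Non-compact Random Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Wang's necessary and sufficient
condition for a cocycle with deterministic and stochastic forcing to have
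a pullback attractor, together with his three formulas for the attractor.
We define the attractor by complete trajectories. Invariance is then
automatic, and compactness and attraction follow from one diagonal argument.
Measurability, in both directions of the criterion, follows from one
countable infimum over an open neighborhood. No projection, selection or
intersection theorem for set-valued maps is used. Neither the phase space
nor the probability space has to be complete.
\end{abstract}

{\bf Key words.} Pullback attractor; complete orbit; asymptotic compactness;
random closed set.

{\bf MSC 2020.} Primary 37L30. Secondary 37L55, 35B41.

\section{Introduction}

The subject of this paper is the basic existence theorem for pullback
attractors of non-compact random dynamical systems. Let $\Phi$ be a
continuous cocycle over two parametric spaces, and let $\cald$ be a
neighborhood closed collection of families of sets. Wang
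\cite[Theorem 2.23]{wan12} proved that $\Phi$ has a $\cald$-pullback
attractor exactly when it is $\cald$-pullback asymptotically compact and
has a closed measurable absorbing set $K\in\cald$. He also described the
attractor by $\Omega$-limit sets and by complete orbits. We will give a
simpler proof of the whole statement (see Theorem \ref{att} below).

Random attractors go back to \cite{cra94,fla96,schm92}, and asymptotically
compact random systems were treated in \cite{bat06}. The usual construction
starts from the $\Omega$-limit set of $K$. Separate limiting arguments show
that this set is compact, that it is invariant, and that it attracts all of
$\cald$. Complete orbits through its points are then built backward in time.
For measurability, \cite{wan12} invokes three theorems on set-valued maps
over complete measure spaces: Theorems 8.2.4 and 8.2.8 of \cite{aub90} for
sufficiency, and Theorem 8.1.4 of \cite{aub90} for necessity. The last is
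used to pass from a measurable graph to a measurable map, a step that rests
on the projection theorem.

Completeness of the probability space was later removed from the sufficiency
part in \cite{wan14}. The argument, as presented in
\cite[Section 2]{wan15}, starts from measurability of the images of $K$,
passes to closed countable unions, and then applies a lemma on decreasing
intersections. Weaker continuity assumptions are considered in \cite{cui18},
and arbitrary families of attracted sets in \cite{cra18}, where the
projection theorem is used again. A brief recent version of the sufficiency
proof is given in \cite[Section 2]{liu26}. It quotes measurability from the
literature and treats compactness and invariance as standard.

We change the construction in two places. First, we define the attractor
$\cala$ as the set of values at time zero of the complete trajectories lying
in $K$. This family is invariant because trajectories can be shifted. One
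subsequence lemma shows that it is nonempty, compact and attracting, and the
three formulas follow from a chain of inclusions. No property of general
$\Omega$-limit sets has to be developed.

Second, we never take a measurable image of the closed set $K$. We use an
open neighborhood $U$ of $K$ instead. Since $\cald$ is neighborhood closed,
$U$ is attracted by $\cala$, so the distance to $\cala$ is a limit of
distances to images of $U$. Since $U$ is open, each of those distances is an
infimum over points of a fixed countable set. The same formula, at time
zero, supplies the measurable absorbing set in the converse. Thus
neighborhood closedness, which \cite{wan12} introduced for necessity, also
removes the measure-theoretic difficulty from sufficiency.

The individual devices are classical. Describing an attractor by complete
trajectories goes back at least to the weak attractor of Foias and Temam
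\cite{foi87} and the kernel sections of Chepyzhov and Vishik \cite{che94};
see also the survey \cite{zel22}. The diagonal argument appears in Ball
\cite{bal97} and in \cite[Lemma 2.17(ii)]{wan12}, where it is applied to the
points of an $\Omega$-limit set. Testing an open random set on a countable
dense set is standard \cite[Chapter 2]{cra02}, and in \cite{ch26} this is
done for the images of the entire phase space. What we add is the
arrangement described above, which reduces the theorem to Lemmas \ref{meas}
and \ref{diag}. The proof that an attractor forces asymptotic compactness is
the usual one.

Section 2 contains the definitions and the complete proof. Section 3, which
is not needed for Theorem \ref{att}, recovers the sufficiency part for
collections that are only inclusion-closed.

Throughout the paper, $(X,d)$ is a separable metric space and $Q$ is a
countable dense subset of $X$. For nonempty $B,C\subseteq X$ we put
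$d(x,C)=\inf_{y\in C}d(x,y)$, $d(B,C)=\sup_{x\in B}d(x,C)$ and
$\caln_\varepsilon(C)=\{x\in X: d(x,C)<\varepsilon\}$.

\section{Pullback Attractors for Cocycles}

We work in the setting of \cite{wan12}, except that $X$ need not be
complete. A group $\{\theta_{1,t}\}_{t\in\R}$ acts on a nonempty set
$\Omega_1$, and a measurable group $\{\theta_{2,t}\}_{t\in\R}$ of measure
preserving maps acts on a probability space $(\Omega_2,\calf_2,P)$. We write
$$
\Sigma=\Omega_1\times\Omega_2,\qquad
\omega=(\omega_1,\omega_2),\qquad
\theta_t\omega=(\theta_{1,t}\omega_1,\theta_{2,t}\omega_2).
$$

Let $\calg$ be either the $P$-completion of $\calf_2$, as in \cite{wan12},
or $\calf_2$ itself. A function on $\Sigma$ is called \emph{measurable} if
it is $\calg$-measurable in $\omega_2$ for each fixed $\omega_1$. Preimages
of null sets under $\theta_{2,t}$ are null. Hence, for either choice of
$\calg$, the function $f\circ\theta_t$ is measurable whenever $f$ is.

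\begin{defn}
A \emph{continuous cocycle} is a map $\Phi:\R^+\times\Sigma\times X\to X$
which is $\mathcal B(\R^+)\times\calf_2\times\mathcal B(X)$-measurable for
each fixed $\omega_1$, is continuous in its last variable, and satisfies
$$
\Phi(0,\omega,x)=x,\qquad
\Phi(t+s,\omega,x)=\Phi\big(t,\theta_s\omega,\Phi(s,\omega,x)\big)
$$
for all $t,s\ge0$, $\omega\in\Sigma$ and $x\in X$.
\end{defn}

We fix such a cocycle. A \emph{family} $B$ assigns a nonempty set
$B(\omega)\subseteq X$ to each $\omega\in\Sigma$. Inclusions, closures and
neighborhoods of families are taken pointwise. A family is \emph{closed} or
\emph{compact} if all its values are. It is \emph{measurable} if it is
closed and $\omega\mapsto d(x,B(\omega))$ is measurable for every $x\in X$.
The pullback images and the $\Omega$-limit set of $B$ are
$$
B_t(\omega)=\Phi\big(t,\theta_{-t}\omega,B(\theta_{-t}\omega)\big),\qquad
\Omega(B,\omega)=\bigcap_{\tau\ge0}\ \overline{\bigcup_{t\ge\tau}B_t(\omega)}.
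$$

\begin{defn}
Let $\cald$ be a collection of families.
\begin{itemize}
\item[(i)] $\cald$ is \emph{neighborhood closed} if each $D\in\cald$ admits
an $\varepsilon>0$ such that every family $B\subseteq\caln_\varepsilon(D)$
is in $\cald$.
\item[(ii)] $K\in\cald$ is a \emph{$\cald$-pullback absorbing set} if, given
$B\in\cald$ and $\omega\in\Sigma$, we have $B_t(\omega)\subseteq K(\omega)$
for all large $t$.
\item[(iii)] $\Phi$ is \emph{$\cald$-pullback asymptotically compact} if,
given $B\in\cald$, $\omega\in\Sigma$ and $t_n\to\infty$, every sequence
$y_n\in B_{t_n}(\omega)$ has a convergent subsequence.
\end{itemize}
\end{defn}

\begin{defn}
A family $\cala$ is \emph{invariant} if
$\Phi(t,\omega,\cala(\omega))=\cala(\theta_t\omega)$ for all $t\ge0$ and
$\omega\in\Sigma$; equivalently, $\cala_t=\cala$ for all $t\ge0$. It
\emph{attracts} $B$ if $d(B_t(\omega),\cala(\omega))\to0$ as $t\to\infty$
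for every $\omega\in\Sigma$. A \emph{$\cald$-pullback attractor} is a
compact, measurable, invariant family $\cala\in\cald$ that attracts every
$B\in\cald$.
\end{defn}

\begin{defn}
A \emph{trajectory over $\omega$} is a map $\gamma:\R\to X$ such that
\be\label{traj}
\gamma(s+t)=\Phi\big(t,\theta_s\omega,\gamma(s)\big)
\qquad\text{for all } s\in\R,\ t\ge0.
\ee
It \emph{lies in} a family $D$ if $\gamma(s)\in D(\theta_s\omega)$ for all
$s\in\R$. A map $\psi:\R\times\Sigma\to X$ is a \emph{$\cald$-complete
orbit} if there is $D\in\cald$ such that, for every $\omega$,
$\psi(\cdot,\omega)$ is a trajectory over $\omega$ lying in $D$. As in
\cite{wan12}, $\psi$ is not required to be measurable.
\end{defn}

The first lemma settles all questions of measurability in the theorem.

\begin{lem}\label{meas}
Let $C$ be a measurable family, $\varepsilon>0$ and
$U=\caln_\varepsilon(C)$. Then $\omega\mapsto d(x,U_t(\omega))$ is
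measurable for all $x\in X$ and $t\ge0$.
\end{lem}

\begin{proof}
The set $U(\theta_{-t}\omega)$ is open, so the points of $Q$ that it
contains are dense in it. Since $\Phi(t,\theta_{-t}\omega,\cdot)$ is
continuous,
$$
d(x,U_t(\omega))=\inf\big\{d\big(x,\Phi(t,\theta_{-t}\omega,q)\big):\
q\in Q,\ d(q,C(\theta_{-t}\omega))<\varepsilon\big\}.
$$
For each $q$, both distances on the right are measurable in $\omega$.
As $Q$ is countable, the infimum is measurable.
\end{proof}

The next three lemmas use the following hypothesis.
\begin{itemize}
\item[(H)] $\Phi$ is $\cald$-pullback asymptotically compact, and
$K\in\cald$ is a closed $\cald$-pullback absorbing set.
\end{itemize}
Under (H) we define
\be\label{defA}
\cala(\omega)=\{\gamma(0):\ \gamma\text{ is a trajectory over }\omega
\text{ lying in }K\}.
\ee

\begin{lem}\label{diag}
Assume {\rm (H)}. If $B\in\cald$, $t_n\to\infty$ and
$y_n\in B_{t_n}(\omega)$, then a subsequence of $\{y_n\}$ converges to a
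point of $\cala(\omega)$.
\end{lem}

\begin{proof}
Write $y_n=\Phi(t_n,\theta_{-t_n}\omega,x_n)$ with
$x_n\in B(\theta_{-t_n}\omega)$, and put
$$
\gamma_n(s)=\Phi(t_n+s,\theta_{-t_n}\omega,x_n)
\in B_{t_n+s}(\theta_s\omega),\qquad s\ge-t_n .
$$
Then $\gamma_n(0)=y_n$, and $\gamma_n$ satisfies \eqref{traj} for
$s\ge-t_n$. Apply asymptotic compactness at $\theta_{-m}\omega$ for
$m=1,2,\dots$ in turn, and pass to the diagonal subsequence, so that
$\gamma_n(-m)$ converges for every $m$. Given $s\in\R$, choose $m\ge-s$.
By continuity,
$$
\gamma_n(s)=\Phi\big(s+m,\theta_{-m}\omega,\gamma_n(-m)\big)
$$
converges to some point $\gamma(s)$, and \eqref{traj} passes to the limit.
By absorption, $\gamma_n(s)$ belongs to the closed set $K(\theta_s\omega)$
for large $n$. Hence $\gamma$ lies in $K$, and
$y_n\to\gamma(0)\in\cala(\omega)$.
\end{proof}

\begin{lem}\label{suff}
Assume {\rm (H)}.

{\rm (i)} $\cala$ is a compact invariant family, contained in $K$, that
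attracts every $B\in\cald$.

{\rm (ii)} If $\cald$ is neighborhood closed and $K$ is measurable, then
$\cala$ is a $\cald$-pullback attractor.
\end{lem}

\begin{proof}
(i). The shift $\gamma\mapsto\gamma(\cdot+t)$ is a bijection from the
trajectories over $\omega$ lying in $K$ onto those over $\theta_t\omega$
lying in $K$. Since $\gamma(t)=\Phi(t,\omega,\gamma(0))$, this gives
invariance. Clearly $\cala\subseteq K$, and therefore
\be\label{AK}
\cala=\cala_t\subseteq K_t\qquad\text{for all }t\ge0.
\ee
Lemma \ref{diag} with $B=K$ shows that $\cala(\omega)$ is nonempty. It also
shows that $\cala(\omega)$ is compact, because by \eqref{AK} any sequence
$y_n\in\cala(\omega)$ satisfies $y_n\in K_n(\omega)$. If some $B\in\cald$
were not attracted, there would be $\omega$, $t_n\to\infty$ and
$y_n\in B_{t_n}(\omega)$ with $\inf_n d(y_n,\cala(\omega))>0$, contrary to
the same lemma.

(ii). Choose $\varepsilon>0$ such that every family contained in
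$U=\caln_\varepsilon(K)$ is in $\cald$. Then $\cala,U\in\cald$. By
\eqref{AK}, $\cala\subseteq U_n$. So the triangle inequality and (i) give
\be\label{squeeze}
0\le d(x,\cala(\omega))-d(x,U_n(\omega))
\le d(U_n(\omega),\cala(\omega))\to0\qquad\text{as }n\to\infty.
\ee
Thus $d(x,\cala(\cdot))$ is a pointwise limit of functions that are
measurable by Lemma \ref{meas}.
\end{proof}

We now identify $\cala$. Let $E(\omega)$ be the set of values
$\psi(0,\omega)$ of all $\cald$-complete orbits $\psi$.

\begin{lem}\label{form}
Assume {\rm (H)}. Then, for every $\omega\in\Sigma$,
$$
\cala(\omega)=\Omega(K,\omega)=\bigcup_{B\in\cald}\Omega(B,\omega)=E(\omega).
$$
Moreover, every $\cald$-pullback attractor coincides with $\cala$.
\end{lem}

\begin{proof}
If a closed family $C$ attracts $B$, then for each $\delta>0$ the closed set
$\{x:d(x,C(\omega))\le\delta\}$ contains $B_t(\omega)$ for all large $t$.
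Therefore
\be\label{sandwich}
\bigcap_{t\ge0}B_t(\omega)\subseteq\Omega(B,\omega)\subseteq C(\omega).
\ee
Taking $C=\cala$ and using \eqref{AK}, we get
$$
\cala(\omega)\subseteq\Omega(K,\omega)
\subseteq\bigcup_{B\in\cald}\Omega(B,\omega)\subseteq\cala(\omega).
$$

If $\psi$ is a $\cald$-complete orbit lying in $D\in\cald$, then
$\psi(0,\omega)=\Phi(t,\theta_{-t}\omega,\psi(-t,\omega))\in D_t(\omega)$
for all $t\ge0$. So $E(\omega)\subseteq\cala(\omega)$ by \eqref{sandwich}.
Conversely, a trajectory over $\omega$ lying in $K$ extends to a
$\cald$-complete orbit: over each $\omega'\ne\omega$ choose any trajectory
lying in $K$, which is possible since $\cala(\omega')\ne\emptyset$. So
$\cala(\omega)\subseteq E(\omega)$.

Finally, let $\cala'$ be a $\cald$-pullback attractor. Since
$\cala'_t=\cala'$, applying \eqref{sandwich} with $(B,C)=(\cala',\cala)$
gives $\cala'\subseteq\cala$. Applying it with $(B,C)=(K,\cala')$ gives
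$\cala\subseteq\cala'$.
\end{proof}

It remains to prove the converse.

\begin{lem}\label{nec}
Let $\cald$ be neighborhood closed, and let $\cala$ be any $\cald$-pullback
attractor. Then $\Phi$ is $\cald$-pullback asymptotically compact and has a
closed measurable $\cald$-pullback absorbing set in $\cald$.
\end{lem}

\begin{proof}
If $B\in\cald$, $t_n\to\infty$ and $y_n\in B_{t_n}(\omega)$, then
$d(y_n,a_n)\to0$ for suitable $a_n\in\cala(\omega)$. A subsequence of
$\{a_n\}$ converges, and so does the corresponding subsequence of $\{y_n\}$.

Choose $\varepsilon>0$ such that every family contained in
$\caln_{2\varepsilon}(\cala)$ is in $\cald$. Put
$U=\caln_\varepsilon(\cala)$ and $K=\overline U$. Then $K\in\cald$, and $K$
is absorbing because $\cala$ attracts every member of $\cald$. Since
$d(x,K(\omega))=d(x,U(\omega))$, Lemma \ref{meas} with $t=0$ shows that $K$
is measurable.
\end{proof}

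Lemmas \ref{suff}--\ref{nec} together prove our main result. When $X$ is
complete and $\calg$ is the $P$-completion of $\calf_2$, it is
\cite[Theorem 2.23]{wan12}.

\begin{thm}\label{att}
Let $\Phi$ be a continuous cocycle on a separable metric space $X$, and let
$\cald$ be a neighborhood closed collection of families. The following are
equivalent:
\begin{itemize}
\item[(a)] $\Phi$ has a $\cald$-pullback attractor $\cala\in\cald$;
\item[(b)] $\Phi$ is $\cald$-pullback asymptotically compact and has a closed
measurable $\cald$-pullback absorbing set $K\in\cald$.
\end{itemize}
In that case the attractor is unique and, for every $K$ as in {\rm (b)} and
every $\omega=(\omega_1,\omega_2)\in\Omega_1\times\Omega_2$,
\begin{align*}
\cala(\omega)&=\Omega(K,\omega)=\bigcup_{B\in\cald}\Omega(B,\omega)\\
&=\{\psi(0,\omega):\ \psi\text{ is a }\cald\text{-complete orbit of }\Phi\}.
\end{align*}
\end{thm}

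\section{Pullback Attractors for Inclusion-Closed Collections}

A collection $\cald$ is \emph{inclusion-closed} if it contains every family
that is contained in one of its members. The implication from (b) to (a) is
known under this weaker assumption \cite{wan12,wan14}. It too can be proved
without a selection theorem, at the cost of a slightly longer formula for
the distance.

\begin{prop}
Let $\cald$ be inclusion-closed, and assume {\rm (H)} with $K$ measurable.
Then \eqref{defA} is the unique $\cald$-pullback attractor, and the formulas
of Theorem \ref{att} hold.
\end{prop}

\begin{proof}
We have $\cala\in\cald$ because $\cala\subseteq K$. By Lemmas \ref{suff}(i)
and \ref{form}, only measurability is left. Since \eqref{squeeze} holds with
$K$ in place of $U$, it suffices to show that $d(x,K_n(\cdot))$ is
measurable.

Let $V$ range over the countably many open balls with center in $Q$ and
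positive rational radius. For a continuous $g:X\to[0,\infty)$ and a nonempty
$C\subseteq X$,
$$
\inf_{z\in C}g(z)=\inf_{V\cap C\ne\emptyset}\ \sup_{q\in Q\cap V}g(q).
$$
Indeed, ``$\le$'' holds because $Q\cap V$ is dense in $V$. The reverse
inequality holds because, for each $z\in C$ and $\delta>0$, some $V$
containing $z$ satisfies $g\le g(z)+\delta$ on $V$.

Take $g=d(x,\Phi(n,\theta_{-n}\omega,\cdot))$ and $C=K(\theta_{-n}\omega)$,
so that the left side is $d(x,K_n(\omega))$. Each $g(q)$ is measurable in
$\omega$. The ball with center $p$ and radius $r$ meets $C$ exactly when
$d(p,K(\theta_{-n}\omega))<r$, which is a measurable condition. The infimum
and the suprema on the right are countable, so $d(x,K_n(\cdot))$ is
measurable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aub90}
J.-P. Aubin and H. Frankowska, {\em Set-Valued Analysis},
Birkh\"auser, Boston, 1990.

\bibitem{bal97}
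J.M. Ball, Continuity properties and global attractors of generalized
semiflows and the Navier-Stokes equations,
{\em J. Nonlinear Sci.}, {\bf 7} (1997), 475--502.

\bibitem{bat06}
P.W. Bates, H. Lisei and K. Lu, Attractors for stochastic lattice dynamical
systems, {\em Stoch. Dyn.}, {\bf 6} (2006), 1--21.

\bibitem{che94}
V.V. Chepyzhov and M.I. Vishik, Attractors of non-autonomous dynamical
systems and their dimension,
{\em J. Math. Pures Appl.}, {\bf 73} (1994), 279--333.

\bibitem{cra02}
H. Crauel, {\em Random Probability Measures on Polish Spaces},
Taylor \& Francis, London, 2002.

\bibitem{cra94}
H. Crauel and F. Flandoli, Attractors for random dynamical systems,
{\em Probab. Theory Related Fields}, {\bf 100} (1994), 365--393.

\bibitem{cra18}
H. Crauel and M. Scheutzow, Minimal random attractors, arXiv:1712.08692.

\bibitem{cui18}
H. Cui, J.A. Langa and Y. Li, Measurability of random attractors for quasi
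strong-to-weak continuous random dynamical systems,
{\em J. Dynam. Differential Equations}, {\bf 30} (2018), 1873--1898.

\bibitem{fla96}
F. Flandoli and B. Schmalfuss, Random attractors for the 3D stochastic
Navier-Stokes equation with multiplicative white noise,
{\em Stoch. Stoch. Rep.}, {\bf 59} (1996), 21--45.

\bibitem{foi87}
C. Foias and R. Temam, The connection between the Navier-Stokes equations,
dynamical systems, and turbulence theory, in
{\em Directions in Partial Differential Equations},
Academic Press, Boston, 1987, 55--73.

\bibitem{liu26}
G. Liu and Y. Li, State-law dynamics of McKean-Vlasov stochastic
reaction-diffusion equations on $\R^n$: pullback random attractors and
zero-noise stability, arXiv:2609.02193.

\bibitem{schm92}
B. Schmalfuss, Backward cocycles and attractors of stochastic differential
equations, in {\em International Seminar on Applied Mathematics--Nonlinear
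Dynamics: Attractor Approximation and Global Behaviour}, 1992, 185--192.

\bibitem{wan12}
B. Wang, Sufficient and necessary criteria for existence of pullback
attractors for non-compact random dynamical systems,
{\em J. Differential Equations}, {\bf 253} (2012), 1544--1583;
arXiv:1202.2390.

\bibitem{wan14}
B. Wang, Random attractors for non-autonomous stochastic wave equations with
multiplicative noise,
{\em Discrete Contin. Dyn. Syst.}, {\bf 34} (2014), 269--300.

\bibitem{wan15}
B. Wang, Multivalued non-autonomous random dynamical systems for wave
equations without uniqueness, arXiv:1507.02013.

\bibitem{zel22}
S. Zelik, Attractors. Then and now, arXiv:2208.12101.

\bibitem{ch26}
Random attractor and pathwise structure of the $\Phi^4_2$ measure for the 2D
conservative stochastic Cahn-Hilliard equation, preprint, arXiv:2612.09500.

\end{thebibliography}
\end{document}
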